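\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Gauduchon parallel vector fields on lcK manifolds]{A short proof of the Moroianu--Perri theorem on Gauduchon parallel vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moroianu and Perri have described the compact locally conformally K\"ahler manifolds with a nonzero vector field $V$ that is parallel for a Gauduchon connection $\nabla^t$. We give a short, self-contained proof of their theorem. For every $t\neq1$ and in every dimension, a rescaling of the anti-Lee field is a holomorphic Killing field on the universal cover, so its bracket with $V$ is again parallel. Most of the theorem can be read off from this bracket.
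\end{abstract}

\maketitle

\section{Introduction}

What does a reduction of holonomy, for a Hermitian connection, say about a compact Hermitian manifold? The question is Problem 87 in Yau's list \cite{Yau}. The simplest reduction, from $\mathrm U(n)$ to $\mathrm U(n-1)$, amounts to the existence of a nonzero parallel vector field. It is natural to study it for Gauduchon's connections \cite{Gau97}
\[
\nabla^t=\tfrac{1-t}{2}\nabla^b+\tfrac{1+t}{2}\nabla^c,\qquad t\in\mathbb R,
\]
where $\nabla^b$ is the Bismut connection and $\nabla^c$ is the Chern connection.

This note is concerned with locally conformally K\"ahler (lcK) metrics, those for which $d\omega=\theta\wedge\omega$ with a closed Lee form $\theta$. Such a metric is globally conformally K\"ahler if $\theta$ is exact, and Vaisman if $\theta$ is nonzero and Levi-Civita parallel.

Compact lcK manifolds with a Levi-Civita parallel vector field were described by Moroianu \cite{Mor15} and by Madani, Moroianu and Pilca \cite{MMP20}. Andrada and Villacampa \cite{AV22} showed that the Lee form of a Vaisman metric is Bismut parallel, and determined when the Lee form is $\nabla^t$-parallel. Arbitrary $\nabla^t$-parallel fields were then treated by Moroianu and Perri \cite{MP26}, to whom the next two theorems are due. The first is a consequence of the second.

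\begin{thm}\label{thm:hol}
A compact lcK manifold of complex dimension $n\ge2$ with $\theta\not\equiv0$ is Vaisman if and only if $\mathrm{Hol}(\nabla^b)\subset\mathrm U(n-1)$.
\end{thm}

\begin{thm}\label{thm:main}
Suppose that $V\not\equiv 0$ is a $\nabla^t$-parallel vector field on a compact lcK manifold $(M,J,g,\omega,\theta)$ of complex dimension $n\ge2$.
\begin{enumerate}
\item[\normalfont(i)] For $t\notin\{-1,\frac13,1\}$, the metric is K\"ahler and $V$ is Levi-Civita parallel.
\item[\normalfont(ii)] For $t=-1$, the form $\theta$ is Levi-Civita parallel. Thus, unless $\theta\equiv0$, the metric is Vaisman, and for $n\ge3$ the field $V$ is a combination of $\theta^\sharp$ and $J\theta^\sharp$ with constant coefficients.
\item[\normalfont(iii)] For $t=1$, the form $\theta$ is exact. The universal cover of $M$ is $\mathbb R^2\times N$, with
\[
g=dx^2+dy^2+e^{c(x,y)}g_N,\qquad \omega=dx\wedge dy+e^{c(x,y)}\omega_N,\qquad\theta=dc .
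\]
Here $(N,g_N,\omega_N)$ is a complete simply connected K\"ahler manifold of real dimension $2n-2$, and $c$ is a smooth function, non-constant if $\theta\not\equiv0$. The deck group $\Gamma$, which acts freely, properly discontinuously and co-compactly, preserves $g$, $\omega$, $\partial_x$ and $\partial_y$.
\item[\normalfont(iv)] For $t=\frac13$, one has $\theta(V)=\theta(JV)=0$. If in addition $n=2$, then $\theta$ is exact.
\end{enumerate}
\end{thm}

The exclusion of $\theta\equiv0$ in Theorem~\ref{thm:hol} and in (ii) is implicit in \cite{MP26}; flat tori show that it is needed. The case $t=\frac13$ is studied further in \cite[Section 6]{Mixed}, where the first assertion of (iv) is used as an input. We do not address the exactness of $\theta$ for $t=\frac13$ and $n\geq3$, which is not part of the theorem.

Our proof rests on one observation. Write $\theta=d\varphi$ on the universal cover. If $t\ne1$, the $(2,0)$-part of the curvature of $\nabla^t$ shows that
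\[
\xi=e^{\frac{1+t}{2}\varphi}J\theta^\sharp
\]
is holomorphic and Killing. Hence $[V,\xi]$ is parallel. For $t\neq\pm1$ this bracket vanishes, by the second derivative test for $\varphi$. This gives (i) and the first assertion of (iv) together, in all dimensions and without integration. The same bracket, with one application of Stokes' theorem, gives (ii). Each of the two exactness statements comes from a quantity that cannot be rescaled: the volume of $M$ in (iii), and the period of $\xi$ in (iv).

By comparison, \cite{MP26} has separate arguments for generic $t$ with $n>2$, for generic $t$ with $n=2$, and for $t=\frac13$. In the remaining steps it uses iterated brackets of Killing fields and a theorem of \cite{MMO18} for (ii), the de Rham theorem for an auxiliary metric and a fixed point lemma of \cite{Mor15} for (iii), and surfaces of revolution for (iv). None of these is needed here.

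Several ideas are borrowed. Splitting $\theta$ along $V$ and $JV$, and removing the remaining component by differentiating $dV^\flat$ and integrating, follows \cite{Mor15,MP26}. The product structure in (iii) is obtained much as in \cite[Lemma 3.3]{Mor15}. For $t=\frac13$ and $n=2$, the Killing field $\xi$ already appears in \cite[Section 7]{MP26}, near the end of the argument, as does the divergence identity that forces it to have a zero. Brackets of Killing fields are used for $t=-1$ in \cite[Section 5]{MP26}. Curvature computations under conformal change, such as \eqref{eq:R} below, are standard; see for example \cite{YZ18}. What we add is Lemma~\ref{lem:killing} for all $t\neq 1$ and all $n$, its use through Lemma~\ref{lem:W}, and the volume and period arguments.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:parallel} proves three lemmas. The generic, Bismut, Chern and exceptional cases then occupy one section each.

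\section{Preliminaries}\label{sec:prelim}

\subsection{LcK manifolds}
Throughout, $M$ is compact and connected, $\omega=g(J\cdot,\cdot)$, and $B:=\theta^\sharp$ is the Lee field. On $1$-forms we set $J\alpha:=-\alpha\circ J$, so that $J(X^\flat)=(JX)^\flat$. Tensors are extended complex-linearly.

Objects on $M$ and their lifts to the universal cover $\tilde M$ carry the same names. On $\tilde M$ we write $\theta=d\varphi$. The metric $g_K:=e^{-\varphi}g$ is K\"ahler, and $\nabla^K$ denotes its Levi-Civita connection. Each element $\gamma$ of the deck group $\Gamma$ satisfies
\[
\gamma^*\varphi=\varphi+\chi(\gamma)
\]
for a constant $\chi(\gamma)$, and $\theta$ is exact on $M$ precisely when $\chi=0$.

\subsection{Gauduchon connections of an lcK metric}
Fix $t$, and put
\[
\nabla:=\nabla^t,\qquad k:=\frac{1+t}{2},\qquad q:=\frac{3t-1}{4}.
\]
The special values $t=-1,\,1,\,\frac13$ correspond to $k=0$, $k=1$ and $q=0$. With the notation $(X\wedge Z)(Y):=g(X,Y)Z-g(Z,Y)X$, the connection and its torsion are
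\begin{equation}\label{eq:conn}
\nabla_XY=\nabla^K_XY+\tfrac12\theta(X)Y+\tfrac t2J\theta(X)JY+\tfrac{t-1}{4}\big(X\wedge B+JX\wedge JB\big)(Y),
\end{equation}
\begin{equation}\label{eq:T}
\begin{split}
T(X,Y)={}&\tfrac k2\big(\theta(X)Y-\theta(Y)X\big)+q\big(J\theta(X)JY-J\theta(Y)JX\big)\\
&+(k-1)\,\omega(X,Y)JB.
\end{split}
\end{equation}
These formulas are known (compare \cite[Section 2]{BO26}) and quickly checked. Since $\nabla^Kg=\theta\otimes g$, the right-hand side of \eqref{eq:conn} is a Hermitian connection. It is affine in $t$ and has torsion \eqref{eq:T}. For $t=1$ it has the same $(0,1)$-part as $\nabla^K$, so it is the Chern connection. For $t=-1$ its torsion is the $3$-form $-J\theta\wedge\omega$, so it is the Bismut connection.

\begin{lem}\label{lem:sym}
The tensor $\nabla\theta$ is symmetric. For $t=-1$ it equals the Levi-Civita derivative $\nabla^g\theta$.
\end{lem}

\begin{proof}
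Formula \eqref{eq:T} gives $\theta\circ T=0$, so the alternation of $\nabla\theta$ is $d\theta=0$. For $t=-1$ the torsion is totally skew, whence $\nabla=\nabla^g+\frac12T$ and $\nabla\theta=\nabla^g\theta$.
\end{proof}

\section{Consequences of a parallel vector field}\label{sec:parallel}

From now on $V$ is a parallel field, scaled to have length one. Then $JV$ is another such field. Let $D:=\langle V,JV\rangle^\perp$, and write
\[
\theta=aV^\flat+bJV^\flat+\theta_0,\qquad \theta_0^\sharp\in D.
\]
Differentiating $a=\theta(V)$ and $b=\theta(JV)$ and using Lemma~\ref{lem:sym}, we get
\begin{equation}\label{eq:grad}
\grad a=\nabla_VB,\qquad \grad b=\nabla_{JV}B.
\end{equation}

\begin{lem}\label{lem:killing}
If $t\ne1$, the field $\xi:=e^{k\varphi}JB$ on $\tilde M$ preserves $g$ and $J$, and the tensor $\nabla\theta+k\,\theta\otimes\theta$ is $J$-invariant.
\end{lem}

\begin{proof}
Let $l:=1-k\neq0$, and consider the real symmetric tensor $H:=\nabla^K\theta-l\,\theta\otimes\theta$. In this proof $X,Y,Z$ are of type $(1,0)$. For such vectors, \eqref{eq:conn} says that $A:=\nabla-\nabla^K$ is given by
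\begin{equation}\label{eq:A}
A_XZ=k\,\theta(X)Z+l\,\theta(Z)X.
\end{equation}
Both connections preserve types, and the K\"ahler curvature $R^K(X,Y)$ is zero. The curvature of $\nabla$ therefore satisfies $R(X,Y)=(\nabla^K_XA)_Y-(\nabla^K_YA)_X+[A_X,A_Y]$. The scalar term of \eqref{eq:A} drops out because $d\theta=0$, leaving
\begin{equation}\label{eq:R}
R(X,Y)Z=l\,\big(H(X,Z)Y-H(Y,Z)X\big).
\end{equation}
The field $U:=V-iJV$ is parallel and of type $(1,0)$, so $R(X,Y)U=0$. Choosing $Y$ independent of $X$, which is possible as $n\geq2$, we find $H(X,U)=0$ for all $X$. Since $g(U,V)=1$, it follows that
\[
l\,H(X,Z)=g\big(R(X,U)Z,V\big)=-g\big(Z,R(X,U)V\big)=0 .
\]
Thus $H$ has no $(2,0)$-part, which means that it is $J$-invariant. By \eqref{eq:A}, the symmetric tensor $\nabla\theta+k\,\theta\otimes\theta$ has the same $(2,0)$-part as $H$, so it is $J$-invariant too.

The $g_K$-dual of $e^{k\varphi}B$ is $e^{-l\varphi}\theta$, and $\nabla^K(e^{-l\varphi}\theta)=e^{-l\varphi}H$. Hence $\nabla^K(e^{k\varphi}B)$ is symmetric and commutes with $J$, so that $\nabla^K\xi$ is skew and commutes with $J$. In other words, $\xi$ preserves $g_K$ and $J$. As $\xi(\varphi)=0$, it also preserves $g$.
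\end{proof}

\begin{lem}\label{lem:W}
If $t\neq1$, then $[V,\xi]=JW$, where
\begin{equation}\label{eq:W}
W:=e^{k\varphi}\Big(\grad a+kaB+q\big(|\theta|^2V-aB+bJB\big)\Big),
\end{equation}
and $W$ is parallel on $\tilde M$.
\end{lem}

\begin{proof}
The local flow of $\xi$ preserves $g$ and $J$, hence also $\nabla$. It takes parallel fields to parallel fields, so $[V,\xi]$ is parallel. By \eqref{eq:grad},
\[
[V,\xi]=\nabla_V\xi-T(V,\xi)=e^{k\varphi}\big(J\grad a+kaJB-T(V,JB)\big).
\]
Finally, \eqref{eq:T} and $\frac k2+k-1=q$ give $T(V,JB)=q\big(aJB+bB-|\theta|^2JV\big)$.
\end{proof}

For the last lemma we use the parallel $(1,0)$-form $\eta:=V^\flat+iJV^\flat$ and the $2$-form $\sigma:=V^\flat\wedge JV^\flat=\frac i2\eta\wedge\bar\eta$. Since $d\eta=\eta\circ T$, formula \eqref{eq:T} reads
\begin{equation}\label{eq:deta}
d\eta=\alpha\wedge\eta+\lambda\,\omega,\qquad \alpha:=\tfrac k2\theta+iqJ\theta,\qquad\lambda:=i(k-1)(a+ib).
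\end{equation}
In particular,
\begin{equation}\label{eq:dsigma}
d\sigma=k\,\theta\wedge\sigma\qquad\text{if }\lambda\equiv0.
\end{equation}

\begin{lem}\label{lem:stokes}
Assume either that $t=1$, or that $t=-1$, $n\ge3$ and $a,b$ are constant. Then $\theta_0\equiv0$.
\end{lem}

\begin{proof}
In both cases $\lambda$ is constant, $q\ne0$ and $k+n-2>0$. The differential of \eqref{eq:deta} is
\[
0=iq\,dJ\theta\wedge\eta+\lambda\,(\theta-\alpha)\wedge\omega .
\]
If $\lambda\ne0$, then $t=-1$ and $n\geq3$. Restricting to $D=\ker\eta$, dividing by $\lambda$ and taking the real part, we get $\theta\wedge\omega=0$ on $D$. Since $\omega$ is nondegenerate on $D$, which has rank at least $4$, this gives $\theta_0=0$.

If $\lambda=0$, then $dJ\theta\wedge\sigma=0$, and \eqref{eq:dsigma} yields
\begin{align*}
d\big(J\theta\wedge\sigma\wedge\omega^{n-2}\big)&=(k+n-2)\,\theta\wedge J\theta\wedge\sigma\wedge\omega^{n-2}\\
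&=(k+n-2)\,(n-2)!\,|\theta_0|^2\,\vol_g .
\end{align*}
By Stokes' theorem, $\theta_0=0$.
\end{proof}

\section{The generic case}

The next proposition also covers $t=\frac13$.

\begin{prop}\label{prop:generic}
If $t\neq\pm1$, then $[V,\xi]=0$, $a=b=0$ and $q\,\theta=0$.
\end{prop}

\begin{proof}
Suppose that the constant $|W|$ is nonzero. By \eqref{eq:W}, the function $e^{-k\varphi}|W|$ descends to $M$. As $k\ne0$, so does $\varphi$, which therefore has a maximum and a minimum. At these two points $\theta=0$, the tensor $\nabla\theta$ is the Hessian of $\varphi$, and $W=e^{k\varphi}\nabla_VB$. The constant $g(W,V)$ is then $\le0$ at the first point and $\ge0$ at the second, so it is zero. A semidefinite form that vanishes on $(V,V)$ has $V$ in its kernel. Hence $W$ vanishes at the maximum, a contradiction. This proves that $W=0$.

The coefficient of $q$ in \eqref{eq:W} is orthogonal to $B$, so the equation $g(W,B)=0$ becomes
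\[
B(a)=-k\,a\,|\theta|^2 .
\]
At a maximum of $a^2$ we obtain $a^2|\theta|^2=0$. Since $|a|\le|\theta|$, this forces $a\equiv0$. The same argument for $JV$ gives $b\equiv0$. Now \eqref{eq:W} reduces to $q\,|\theta|^2V=0$.
\end{proof}

If $t\ne\pm1,\frac13$, then $q\neq0$, so $\theta=0$ and $\nabla=\nabla^g$. This is Theorem~\ref{thm:main}(i).

\section{The Bismut case}

Let $t=-1$, so that $k=0$ and $q=-1$. By Lemma~\ref{lem:killing}, the endomorphism $\nabla B$ commutes with $J$, and \eqref{eq:grad} gives the Cauchy--Riemann equation $\grad b=J\grad a$. Thus $a+ib$ is a holomorphic function on the compact manifold $M$, hence a constant, and $\nabla_VB=0$. By Lemma~\ref{lem:W},
\[
g(W,V)=a^2+b^2-|\theta|^2=-|\theta_0|^2
\]
is constant as well.

If $\theta_0=0$, then $B=aV+bJV$ is parallel, and $(a^2+b^2)V=aB-bJB$. By Lemma~\ref{lem:stokes}, this is always the case when $n\ge3$.

Otherwise $n=2$, and $V,JV,B,JB$ is a frame at every point. As $|\theta|$ is constant, Lemma~\ref{lem:sym} gives $\nabla_BB=\frac12\grad|\theta|^2=0$. So $\nabla B$ kills $V$ and $B$, and since it commutes with $J$, it vanishes.

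In both cases $\nabla^g\theta=\nabla\theta=0$, which proves Theorem~\ref{thm:main}(ii).

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
On a Vaisman manifold, $B$ is a nonzero Bismut parallel field by Lemma~\ref{lem:sym}, so the holonomy reduces. Conversely, a reduction to $\mathrm U(n-1)$ provides a nonzero parallel field, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\section{The Chern case}

Let $t=1$, so that $k=1$ and $q=\frac12$. Lemma~\ref{lem:stokes} gives $\theta_0=0$. In \eqref{eq:deta} we then have $\lambda=0$ and $\alpha=\frac12(a-ib)\eta$, so $d\eta=0$. On $\tilde M$ write $\eta=dz$, with $z=x+iy$ holomorphic, and set $g_0:=g-dx^2-dy^2$.

\subsection{The product structure}
By \eqref{eq:T}, the endomorphism $T(V,\cdot)$ is zero on $\langle V,JV\rangle$ and equals $\frac12(a\,\mathrm{Id}-bJ)$ on $D$. Since $[V,X]=\nabla_VX-T(V,X)$, it follows that
\[
[V,JV]=0,\qquad\mathcal L_VJ=0,\qquad\mathcal L_Vg=a\,g_0 .
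\]
As $V$ preserves $dx$ and $dy$, and $V(\varphi)=a$, the flow of $V$ preserves $J$ and $e^{-\varphi}g_0$. The same holds for $JV$.

The commuting fields $V$ and $JV$ are complete, being lifted from $M$. They generate an action $(\Phi_w)_{w\in\mathbb C}$ on $\tilde M$ with $z\circ\Phi_w=z+w$. Hence $N:=z^{-1}(0)$ is a closed complex hypersurface, and
\[
\mathbb C\times N\longrightarrow\tilde M,\qquad (w,p)\longmapsto\Phi_w(p),
\]
is a diffeomorphism, with inverse $m\mapsto\big(z(m),\Phi_{-z(m)}(m)\big)$. In particular, $N$ is connected and simply connected. In this product $V=\partial_x$, $JV=\partial_y$ and $D=TN$. Since $d\varphi$ vanishes on $D$, we have $\varphi=c(z)$ for a smooth function $c$.

Let $g_N$ be the restriction of $g_K$ to $N$. It is K\"ahler. It is also complete, being a constant multiple of the metric induced by the complete metric $g$ on a closed submanifold. The invariance of $J$ and $e^{-\varphi}g_0$ under the action gives
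\[
g=dx^2+dy^2+e^{c}g_N,\qquad\omega=dx\wedge dy+e^c\omega_N,\qquad\theta=dc.
\]
These tensors, like $V$ and $JV$, are lifted from $M=\tilde M/\Gamma$, so $\Gamma$ preserves them.

\subsection{Exactness of the Lee form}
Let $\gamma\in\Gamma$. It preserves $dz$, so $\gamma^*z=z+w$ for some $w\in\mathbb C$. Therefore
\[
\Phi_w^*\varphi=c(z+w)=\gamma^*\varphi=\varphi+\chi(\gamma).
\]
Since $\vol_g=e^{(n-1)\varphi}\,dx\wedge dy\wedge\vol_{g_N}$, the map $\Phi_w$ multiplies $\vol_g$ by the constant $e^{(n-1)\chi(\gamma)}$. But $\Phi_w$ covers a diffeomorphism of $M$, which has finite volume. Hence $\chi(\gamma)=0$, and Theorem~\ref{thm:main}(iii) is proved.

\section{The exceptional case}

Let $t=\frac13$, so that $k=\frac23$. Proposition~\ref{prop:generic} gives $a=b=0$, which is the first assertion of (iv). Assume now that $n=2$ and $\theta\not\equiv0$. We use two standard facts \cite[Chapter VI]{KN}: a Killing field on a complete manifold is complete, and an isometry of a connected manifold is determined by its value and differential at one point.

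\subsection{The field \texorpdfstring{$\xi$}{xi} has a zero}
Suppose not. Then $\zeta:=J\theta/|\theta|^2$ is a smooth form on $M$, and $\theta\wedge\zeta\wedge\sigma=\vol_g$. On $\tilde M$, the form $e^{-k\varphi}\zeta=\xi^\flat/|\xi|^2$ is invariant under the Killing field $\xi$ and takes the value $1$ on it. Cartan's formula gives $\iota_\xi\,d(e^{-k\varphi}\zeta)=0$, and we also have $\iota_\xi\sigma=0$. The top-degree form $d(e^{-k\varphi}\zeta)\wedge\sigma$ is thus killed by a nowhere vanishing field, so it is zero. This means that $d\zeta\wedge\sigma=k\,\vol_g$. Together with \eqref{eq:dsigma}, we obtain
\[
d(\zeta\wedge\sigma)=2k\,\vol_g
\]
on $M$, contradicting Stokes' theorem.

\subsection{Exactness of the Lee form}
Let $\Psi_s$ be the flow of $\xi$, and let $p$ be a zero of $\xi$. By Lemma~\ref{lem:killing} and Proposition~\ref{prop:generic}, the isometries $\Psi_s$ preserve $V$ and $JV$. Their differentials at $p$ therefore form a one-parameter group of rotations of the plane $D_p$, so $\Psi_s=\mathrm{id}$ for some $s>0$. As $\xi\not\equiv0$, there is a least such $s$, which we call $L$.

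Let $\gamma\in\Gamma$. The flow of $\gamma^*\xi$ is conjugate to that of $\xi$, so its least period is $L$. On the other hand $\gamma^*\xi=e^{k\chi(\gamma)}\xi$, so this period is $e^{-k\chi(\gamma)}L$. Hence $\chi(\gamma)=0$ and $\theta$ is exact. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
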